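# A SHORT PROOF OF THE CENTRAL LIMIT THEOREMS FOR NONLINEAR TWO-TIME-SCALE STOCHASTIC APPROXIMATION

Claude

*Autonomous unpublished manuscript*

The aim of this paper is to give a short proof of the joint central limit theorem of Mokkadem and Pelletier for nonlinear two-time-scale stochastic approximation algorithms. We restrict attention to an event on which the almost sure assumptions hold uniformly, and apply one linear estimate, first in $L^2$ and then in $L^1$. No almost sure convergence rate is needed, and the conditions on the noise and on the step sizes can be slightly weakened. The central limit theorem for the averaged algorithm follows from the same bounds.

**1. Introduction.** Let $(\theta^*,\mu^*)\in\mathbb R^d\times\mathbb R^{d'}$ be the common zero of two functions $f$ and $g$, with values in $\mathbb R^d$ and $\mathbb R^{d'}$. We consider the algorithm

$$\theta_{n+1}=\theta_n+\beta_nX_{n+1},\qquad \mu_{n+1}=\mu_n+\gamma_nY_{n+1},\qquad n\ge1,\tag{1}$$

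in which $X_{n+1}$ and $Y_{n+1}$ are noisy measurements of $f(\theta_n,\mu_n)$ and $g(\theta_n,\mu_n)$, and $\beta_n/\gamma_n\to0$.

The consistency of (1) was studied by Borkar [1]. For linear $f$ and $g$, Konda and Tsitsiklis [9] showed that $\beta_n^{-1/2}(\theta_n-\theta^*)$ is asymptotically normal. Mokkadem and Pelletier [10] treated the nonlinear case under local assumptions. They proved that $\beta_n^{-1/2}(\theta_n-\theta^*)$ and $\gamma_n^{-1/2}(\mu_n-\mu^*)$ converge jointly to independent Gaussian vectors, and that averaging gives both components the rate $\sqrt n$.

The proof in [10] starts from almost sure bounds of iterated logarithm type, taken from [11], and improves the bounds on four remainder sequences through two nested inductions. Hu, Doshi and Eun [8] rely on these estimates in their extension to Markovian noise. Another approach goes through moment bounds. Han, Li and Zhang [7] obtain the sharp mean-square rates under global monotonicity and Lipschitz conditions, by studying cross moments and fourth moments. Han, Li, Liang and Zhang [6] combine such rates with a martingale problem to obtain functional limit theorems.

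Our aim is to prove both limit theorems of [10] by an argument that needs none of these tools. We compare each component with a linear recursion driven by the noise alone. The comparison uses only the triangle inequality, so it can be made on any event, with no regard for the filtration. Egorov's theorem supplies an event on which the iterates converge uniformly. On this event the quadratic terms are negligible with respect to the error itself, and a first pass bounds the mean-square error by $O(\gamma_n)$. The quadratic terms are then $O(\gamma_n)=o(\sqrt{\beta_n})$ in $L^1$, and a second pass ends the proof.

Let us indicate what is borrowed. The two linear recursions are those of [10]. Our change of variable (6) expresses the cancellation that is obtained in [10] by summation by parts; an auxiliary sequence of this kind is used in [6], and a different decoupling transformation in [9]. Proving a coarse moment bound before the sharp one is the plan of [7], and related mean-square estimates appear in Chandak [2] and in Sarkar and Aggarwal [13]. Egorov's theorem is a classical tool in the single-time-scale theory (see, e.g., Fabian [4]), and absorbing a running maximum is the usual small-gain argument. Our contribution is to combine these devices so that the coarse bound follows in a few lines from the local assumptions alone. The almost sure rates of [10], Proposition 1, are neither used nor reproved.

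Section 2 contains the joint central limit theorem and its proof, and Section 3 deals with averaging. Two lemmas on linear single-time-scale recursions are proved in the Appendix.

## 2. Weak convergence rate of the two-time-scale algorithm.

2.1. *Assumptions and notation.* We write $\|\cdot\|$ for the Euclidean norm and for the associated matrix norm. A matrix is Hurwitz if all its eigenvalues have negative real parts. Set

$$z_n=\begin{pmatrix}\theta_n-\theta^*\\ \mu_n-\mu^*\end{pmatrix}.$$

(A1) $z_n\to0$ a.s.

(A2) As $z=(\theta-\theta^*,\mu-\mu^*)\to0$,

$$\begin{pmatrix}f(\theta,\mu)\\ g(\theta,\mu)\end{pmatrix}=Qz+O(\|z\|^2),\qquad Q=\begin{pmatrix}Q_{11}&Q_{12}\\Q_{21}&Q_{22}\end{pmatrix},$$

where $Q_{22}$ and $H=Q_{11}-Q_{12}Q_{22}^{-1}Q_{21}$ are Hurwitz.

(A3) $\beta_n=\beta_0n^{-b}$ and $\gamma_n=\gamma_0n^{-a}$, with $\beta_0,\gamma_0>0$ and $b/2<a<b\le1$. Moreover, the matrix $\tilde H=H+\frac{\mathbb 1_{b=1}}{2\beta_0}I$ is Hurwitz.

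(A4) We have

$$\begin{pmatrix}X_{n+1}\\Y_{n+1}\end{pmatrix}=\begin{pmatrix}f(\theta_n,\mu_n)\\g(\theta_n,\mu_n)\end{pmatrix}+\psi_n+\xi_{n+1},\qquad \xi_{n+1}=\begin{pmatrix}V_{n+1}\\W_{n+1}\end{pmatrix},$$

where $(\xi_n)$ is adapted to a filtration $(\mathcal F_n)$ and, almost surely:

- (i) $\mathbb E(\xi_{n+1}|\mathcal F_n)=0$;
- (ii) $\mathbb E(\xi_{n+1}\xi_{n+1}^T|\mathcal F_n)$ converges to a nonrandom matrix $\Gamma=(\Gamma_{ij})_{i,j=1,2}$;
- (iii) $\sup_n\mathbb E(\|\xi_{n+1}\|^m|\mathcal F_n)<\infty$ for some fixed $m>2$;
- (iv) $\psi_n=r_n+O(\|z_n\|^2)$, with $\|r_n\|=o(\sqrt{\beta_n})$.

Set $K=Q_{12}Q_{22}^{-1}$, $\Gamma_\theta=(I,\,-K)\,\Gamma\,(I,\,-K)^T$ and

$$\Sigma_\theta=\int_0^\infty e^{t\tilde H}\Gamma_\theta e^{t\tilde H^T}dt,\qquad \Sigma_\mu=\int_0^\infty e^{tQ_{22}}\Gamma_{22}e^{tQ_{22}^T}dt.$$

*Comments on the assumptions.*

1. These assumptions are implied by those of [10], where $a>1/2$ and $m>2/a$ are required. The range $a<b<2a$ is also the one found in [6] for quadratic remainders.
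2. The constant in (A4)(iv) may be random, and no moment of $z_n$ is assumed to exist.
3. The transpose in $\Sigma_\mu$ is missing from formula (9) of [10], but is present in the Lyapounov equation that follows that formula.

2.2. *Main result.*

THEOREM 1 [Joint weak convergence rate of $(\theta_n)$ and $(\mu_n)$]. *If* (A1)–(A4) *hold, then*

$$\begin{pmatrix}\beta_n^{-1/2}(\theta_n-\theta^*)\\ \gamma_n^{-1/2}(\mu_n-\mu^*)\end{pmatrix}\xrightarrow{\mathcal D}\mathcal N\left(0,\begin{pmatrix}\Sigma_\theta&0\\0&\Sigma_\mu\end{pmatrix}\right).\tag{2}$$

The only limit theorem we quote is the martingale central limit theorem, in the following form ([5], Corollary 3.1, with the Cramér–Wold device). For $1\le k\le n$, let $Z_{n,k}$ be a square integrable $\mathcal F_{k+1}$-measurable vector with $\mathbb E(Z_{n,k}|\mathcal F_k)=0$. Suppose that, for a nonrandom $\Sigma$ and some $m>2$,

$$\sum_{k=1}^n\mathbb E(Z_{n,k}Z_{n,k}^T|\mathcal F_k)\to\Sigma\quad\text{and}\quad\sum_{k=1}^n\mathbb E(\|Z_{n,k}\|^m|\mathcal F_k)\to0\tag{3}$$

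in probability. Then $\sum_{k=1}^nZ_{n,k}\xrightarrow{\mathcal D}\mathcal N(0,\Sigma)$.

2.3. *Proof of Theorem 1.* We take $\theta^*=0$ and $\mu^*=0$. The letter $C$ denotes nonrandom constants that do not depend on $n$.

Multiply $\xi_{n+1}$ by the indicator of $\{\mathbb E(\|\xi_{n+1}\|^2|\mathcal F_n)\le1+\operatorname{tr}\Gamma\}$, and add the discarded part to $r_n$. By (A4)(ii), this changes only finitely many terms on almost every path, so (A4) remains true. We may therefore assume that $\sup_n\mathbb E\|\xi_{n+1}\|^2<\infty$.

By (A1), (A2) and (A4),

$$\begin{pmatrix}\beta_n^{-1}(\theta_{n+1}-\theta_n)\\ \gamma_n^{-1}(\mu_{n+1}-\mu_n)\end{pmatrix}=Qz_n+\xi_{n+1}+\rho_n,\tag{4}$$

where $\rho_n=(\rho_n^{(\theta)},\rho_n^{(\mu)})$ satisfies

$$\|\rho_n\|=O(\|z_n\|^2)+o(\sqrt{\beta_n})\qquad\text{a.s.}\tag{5}$$

2.3.1. *Reduction to two linear recursions.* Set $\kappa_n=\beta_n/\gamma_n$, $\kappa_0=\kappa_1$, $U_{n+1}=V_{n+1}-KW_{n+1}$ and

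$$x_n=\theta_n-\kappa_{n-1}K\mu_n.\tag{6}$$

Subtract $K$ times the second row of (4) from the first. The term $Q_{12}\mu_n$ cancels, and we get

$$x_{n+1}=x_n+(\kappa_{n-1}-\kappa_n)K\mu_n+\beta_n\big(H\theta_n+U_{n+1}+\rho_n^{(\theta)}-K\rho_n^{(\mu)}\big).$$

This equation and the second row of (4) can be written as

$$x_{n+1}=e^{\beta_nH}x_n+\beta_n(U_{n+1}+h_n^{(\theta)}),\qquad \mu_{n+1}=e^{\gamma_nQ_{22}}\mu_n+\gamma_n(W_{n+1}+h_n^{(\mu)}),$$

with

$$\begin{aligned}
h_n^{(\theta)}&=\frac{I+\beta_nH-e^{\beta_nH}}{\beta_n}\,x_n+\Big(\kappa_{n-1}H+\frac{\kappa_{n-1}-\kappa_n}{\beta_n}I\Big)K\mu_n+\rho_n^{(\theta)}-K\rho_n^{(\mu)},\\
h_n^{(\mu)}&=\frac{I+\gamma_nQ_{22}-e^{\gamma_nQ_{22}}}{\gamma_n}\,\mu_n+Q_{21}\theta_n+\rho_n^{(\mu)}.
\end{aligned}$$

Since $\beta_n=O(\kappa_n)$ and $\kappa_{n-1}-\kappa_n=O(\kappa_n/n)=O(\kappa_n\beta_n)$, we have

$$\|h_n^{(\theta)}\|\le C(\kappa_n\|z_n\|+\|\rho_n\|),\qquad \|h_n^{(\mu)}\|\le C(\|\theta_n\|+\gamma_n\|z_n\|+\|\rho_n\|).\tag{7}$$

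Define $L_1^{(\theta)}=0$, $L_1^{(\mu)}=0$ and

$$L_{n+1}^{(\theta)}=e^{\beta_nH}L_n^{(\theta)}+\beta_nU_{n+1},\qquad L_{n+1}^{(\mu)}=e^{\gamma_nQ_{22}}L_n^{(\mu)}+\gamma_nW_{n+1}.$$

Then

$$\theta_n=L_n^{(\theta)}+\Delta_n^{(\theta)}+\kappa_{n-1}K\mu_n,\qquad \mu_n=L_n^{(\mu)}+\Delta_n^{(\mu)},\tag{8}$$

where the differences $\Delta_n^{(\theta)}=x_n-L_n^{(\theta)}$ and $\Delta_n^{(\mu)}=\mu_n-L_n^{(\mu)}$ satisfy

$$\Delta_{n+1}^{(\theta)}=e^{\beta_nH}\Delta_n^{(\theta)}+\beta_nh_n^{(\theta)},\qquad \Delta_{n+1}^{(\mu)}=e^{\gamma_nQ_{22}}\Delta_n^{(\mu)}+\gamma_nh_n^{(\mu)}.$$

For an event $\Omega_0$ and $p\in\{1,2\}$, we write $|Z|_p=[\mathbb E(\|Z\|^p\mathbb 1_{\Omega_0})]^{1/p}$. The next two lemmas are proved in the Appendix.

LEMMA 1 [Behavior of $(L_n^{(\theta)})$ and $(L_n^{(\mu)})$]. *We have $\mathbb E\|L_n^{(\theta)}\|^2=O(\beta_n)$ and $\mathbb E\|L_n^{(\mu)}\|^2=O(\gamma_n)$. Moreover, $(\beta_n^{-1/2}L_n^{(\theta)},\gamma_n^{-1/2}L_n^{(\mu)})$ converges in distribution to the Gaussian law in* (2).

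LEMMA 2 [Stability]. *Let $(\alpha_n,A)$ be either $(\beta_n,H)$ or $(\gamma_n,Q_{22})$. Suppose that $\Delta_{n+1}=e^{\alpha_nA}\Delta_n+\alpha_nh_n$, where $|\Delta_1|_p$ and all the $|h_n|_p$ are finite. Let $(w_n)$ be a positive nonrandom sequence such that $(\sqrt n\,w_n)$ is nondecreasing. If $|h_n|_p=o(w_n)$, then $|\Delta_n|_p=o(w_n)$.*

2.3.2. *Body of the proof.* Fix $\eta>0$. By (A1) and (5), if $C$ is large enough, the sequence

$$\|z_n\|+\beta_n^{-1/2}\big(\|\rho_n\|-C\|z_n\|^2\big)^+$$

tends to zero with probability greater than $1-\eta$. By Egorov's theorem, it does so uniformly on an event of probability greater than $1-\eta$. Shrinking this event slightly makes the finitely many initial terms bounded as well. We obtain an event $\Omega_0$ with $\mathbb P(\Omega_0)>1-\eta$, and nonrandom numbers $\varepsilon_n\to0$, such that

$$\|z_n\|\le\varepsilon_n\quad\text{and}\quad\|\rho_n\|\le C\|z_n\|^2+\varepsilon_n\sqrt{\beta_n}\qquad\text{on }\Omega_0,\text{ for all }n.\tag{9}$$

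From now on $|\cdot|_p$ refers to this event. By (7) and (9), the finiteness conditions of Lemma 2 hold for both $\Delta^{(\theta)}$ and $\Delta^{(\mu)}$.

*First pass, in $L^2$.* Define the finite nonrandom numbers

$$M_n=1+\max_{k\le n}\frac{|z_k|_2}{\sqrt{\gamma_k}},\qquad w_n=M_n\sqrt{\gamma_n}.$$

The sequence $(\sqrt n\,w_n)$ is nondecreasing, $|z_n|_2\le w_n$, and $\sqrt{\beta_n}=o(w_n)$. Hence (9) gives

$$|\rho_n|_2\le C\varepsilon_nw_n+\varepsilon_n\sqrt{\beta_n}=o(w_n).$$

By (7), $|h_n^{(\theta)}|_2=o(w_n)$, so $|\Delta_n^{(\theta)}|_2=o(w_n)$ by Lemma 2. Then (8) and Lemma 1 give $|\theta_n|_2=o(w_n)$. By (7) again, $|h_n^{(\mu)}|_2=o(w_n)$, so $|\Delta_n^{(\mu)}|_2=o(w_n)$ by Lemma 2. Consequently,

$$\frac{|z_n|_2}{\sqrt{\gamma_n}}\le\frac{|L_n^{(\mu)}|_2+|\Delta_n^{(\mu)}|_2+|\theta_n|_2}{\sqrt{\gamma_n}}=O(1)+o(M_n).$$

Whenever $M_n>M_{n-1}$, the left-hand side equals $M_n-1$. If $(M_n)$ were unbounded, we would thus have $M_n=O(1)+o(M_n)$ along a subsequence on which $M_n\to\infty$, which is impossible. So $(M_n)$ is bounded, and

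$$|z_n|_2=O(\sqrt{\gamma_n}),\qquad |\mu_n-L_n^{(\mu)}|_2=o(\sqrt{\gamma_n}).\tag{10}$$

*Second pass, in $L^1$.* Since $b<2a$, we have $\gamma_n=o(\sqrt{\beta_n})$. Therefore (9) and (10) yield

$$|\rho_n|_1\le C|z_n|_2^2+\varepsilon_n\sqrt{\beta_n}=o(\sqrt{\beta_n}),\qquad \kappa_n|z_n|_1=O(\sqrt{\kappa_n\beta_n})=o(\sqrt{\beta_n}).$$

By (7), $|h_n^{(\theta)}|_1=o(\sqrt{\beta_n})$. As $b\le1$, Lemma 2 applies with $w_n=\sqrt{\beta_n}$ and gives $|\Delta_n^{(\theta)}|_1=o(\sqrt{\beta_n})$. By (8),

$$|\theta_n-L_n^{(\theta)}|_1=o(\sqrt{\beta_n}).\tag{11}$$

Since $\eta$ is arbitrary, (10) and (11) show that $\beta_n^{-1/2}(\theta_n-L_n^{(\theta)})$ and $\gamma_n^{-1/2}(\mu_n-L_n^{(\mu)})$ tend to zero in probability. Theorem 1 now follows from Lemma 1. $\square$

## 3. Weak convergence rate of the averaged algorithm.

3.1. *Assumptions and result.* Set $\bar\theta_n=n^{-1}\sum_{k=1}^n\theta_k$ and $\bar\mu_n=n^{-1}\sum_{k=1}^n\mu_k$. As in [10], we strengthen two of the assumptions.

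(A′3) Assumption (A3) holds with $1/2<a<b<1$.

(A′4) Assumption (A4) holds with $\|r_n\|=o(n^{-1/2})$ a.s.

The matrix $Q$ is invertible, because $\det Q=\det Q_{22}\det H$.

THEOREM 2 [Joint weak convergence rate of $(\bar\theta_n)$ and $(\bar\mu_n)$]. *If* (A1), (A2), (A′3) *and* (A′4) *hold, then*

$$\sqrt n\begin{pmatrix}\bar\theta_n-\theta^*\\ \bar\mu_n-\mu^*\end{pmatrix}\xrightarrow{\mathcal D}\mathcal N\big(0,\,Q^{-1}\Gamma(Q^{-1})^T\big).$$

REMARK 1. In [10] the limit covariance is written $DP\Gamma P^TD^T$, with

$$D=\begin{pmatrix}H^{-1}&0\\0&G^{-1}\end{pmatrix},\qquad P=\begin{pmatrix}I&-Q_{12}Q_{22}^{-1}\\-Q_{21}Q_{11}^{-1}&I\end{pmatrix},\qquad G=Q_{22}-Q_{21}Q_{11}^{-1}Q_{12}.$$

This form presupposes that $Q_{11}$ is invertible. In that case $PQ=\operatorname{diag}(H,G)$, so $DP=Q^{-1}$ and the two expressions agree. The diagonal blocks are the covariances that define asymptotic efficiency in [10].

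3.2. *Proof of Theorem 2.* We use summation by parts, as in [12] and [10]. Under (A′4), relation (5) holds with $n^{-1/2}$ in place of $\sqrt{\beta_n}$, and we choose $\Omega_0$ so that the same is true of (9). Since $n^{-1/2}=O(\sqrt{\beta_n})$, the bounds (10) and (11) remain valid. In particular, $|\theta_n|_1=O(n^{-b/2})$ and $|z_n|_2=O(n^{-a/2})$.

Summing (4), we get

$$Q\sum_{k=1}^nz_k+\sum_{k=1}^n\xi_{k+1}=\sum_{k=1}^n\begin{pmatrix}\beta_k^{-1}(\theta_{k+1}-\theta_k)\\ \gamma_k^{-1}(\mu_{k+1}-\mu_k)\end{pmatrix}-\sum_{k=1}^n\rho_k.\tag{12}$$

The upper block of the first sum on the right equals

$$\beta_n^{-1}\theta_{n+1}-\beta_1^{-1}\theta_1-\sum_{k=2}^n(\beta_k^{-1}-\beta_{k-1}^{-1})\theta_k,$$

whose $|\cdot|_1$ norm is $O(n^{b/2}+\sum_{k\le n}k^{b/2-1})=O(n^{b/2})$. In the same way, the lower block has norm $O(n^{a/2})$. Finally,

$$\sum_{k\le n}|\rho_k|_1\le\sum_{k\le n}\big(C|z_k|_2^2+\varepsilon_kk^{-1/2}\big)=O(n^{1-a})+o(\sqrt n).$$

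By (A′3), these three bounds are $o(\sqrt n)$. Since $\eta$ is arbitrary, the right-hand side of (12), divided by $\sqrt n$, tends to zero in probability. By (A4), the array $Z_{n,k}=n^{-1/2}\xi_{k+1}$ satisfies (3) with $\Sigma=\Gamma$. Hence $n^{-1/2}Q\sum_{k\le n}z_k\xrightarrow{\mathcal D}\mathcal N(0,\Gamma)$, which proves the theorem. $\square$

## APPENDIX

**A.1. A technical lemma.** Let $(\alpha_n,A)$ be either $(\beta_n,H)$ or $(\gamma_n,Q_{22})$. Set $t_0=0$, $t_n=\alpha_1+\dots+\alpha_n$ and $c=\lim_n(n\alpha_n)^{-1}$. Thus $c=1/\beta_0$ if $\alpha_n=\beta_0/n$, and $c=0$ otherwise. In all cases $\tilde A=A+\frac c2I$ is Hurwitz. For $1\le k\le n$, set

$$\Phi_{n,k}=e^{(t_n-t_k)A},\qquad \pi_{n,k}=\sqrt{n/k}\,\|\Phi_{n,k}\|.$$

LEMMA 3.

1. *The numbers $\pi_{n,k}$ are bounded, and $\sum_{k=1}^n\alpha_k\pi_{n,k}\delta_k\to0$ for every real sequence $\delta_k\to0$.*
2. *If the matrices $B_k$ converge to $B$, then*

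$$\alpha_n^{-1}\sum_{k=1}^n\alpha_k^2\,\Phi_{n,k}B_k\Phi_{n,k}^T\to\int_0^\infty e^{t\tilde A}Be^{t\tilde A^T}dt.$$

PROOF. Choose $\lambda>0$ such that $\|e^{tA}\|\le Ce^{-(c/2+2\lambda)t}$ for $t\ge0$. We have

$$\log\frac j{j-1}=(c+o(1))\,\alpha_j.\tag{13}$$

Summing over $k<j\le n$ gives $\log(n/k)\le C+(c+2\lambda)(t_n-t_k)$, whence

$$\pi_{n,k}\le Ce^{-\lambda(t_n-t_k)}.\tag{14}$$

In particular, the $\pi_{n,k}$ are bounded.

We now write the two sums as integrals, a standard device (see, e.g., [3]). For $0\le t<t_n$, let $k=k(n,t)$ be the index such that $t_n-t_k\le t<t_n-t_{k-1}$. Each value $k$ is taken on an interval of length $\alpha_k$. The two expressions in the lemma are therefore

$$\int_0^{t_n}\pi_{n,k}\,\delta_k\,dt\qquad\text{and}\qquad\int_0^{t_n}\frac{\alpha_k}{\alpha_n}\,\Phi_{n,k}B_k\Phi_{n,k}^T\,dt.$$

Since $t_n-t_k\ge t-\alpha_1$ and $\alpha_k/\alpha_n\le n/k$, the bound (14) shows that both integrands are dominated by a constant multiple of $e^{-\lambda t}$.

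Fix $t$ and let $n\to\infty$. Then $k\to\infty$ and $t_n-t_k\to t$, so $n/k\to e^{ct}$ by (13). It follows that $\alpha_k/\alpha_n\to e^{ct}$, because $\alpha_k/\alpha_n$ is a fixed power of $n/k$, with exponent $1$ when $c\neq0$. The integrands thus tend to $0$ and to $e^{t\tilde A}Be^{t\tilde A^T}$, and dominated convergence gives the result. $\square$

**A.2. Proof of Lemma 1.** Let $\zeta=U$ when $(\alpha_n,A)=(\beta_n,H)$, and $\zeta=W$ when $(\alpha_n,A)=(\gamma_n,Q_{22})$. In both cases,

$$L_{n+1}=\sum_{k=1}^n\alpha_k\Phi_{n,k}\zeta_{k+1}.$$

The terms are orthogonal in $L^2$. Lemma 3(2) with $B_k=I$ then gives

$$\mathbb E\|L_{n+1}\|^2\le C\operatorname{tr}\sum_{k=1}^n\alpha_k^2\Phi_{n,k}\Phi_{n,k}^T=O(\alpha_n).$$

Next, we distinguish the two cases by the superscripts $(\theta)$ and $(\mu)$, and check (3) almost surely for

$$Z_{n,k}=\begin{pmatrix}\beta_n^{-1/2}\beta_k\Phi_{n,k}^{(\theta)}U_{k+1}\\ \gamma_n^{-1/2}\gamma_k\Phi_{n,k}^{(\mu)}W_{k+1}\end{pmatrix}.$$

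By (A4)(ii) and Lemma 3(2), the diagonal blocks of $\sum_k\mathbb E(Z_{n,k}Z_{n,k}^T|\mathcal F_k)$ converge to $\Sigma_\theta$ and $\Sigma_\mu$.

For the remaining terms, we use the inequality $\alpha_n^{-1/2}\alpha_k\|\Phi_{n,k}\|\le\sqrt{\alpha_k}\,\pi_{n,k}$ and Lemma 3(1). The off-diagonal block is

$$O\Big(\sum_{k=1}^n\sqrt{\beta_k\gamma_k}\,\pi_{n,k}^{(\theta)}\pi_{n,k}^{(\mu)}\Big)=O\Big(\sum_{k=1}^n\gamma_k\pi_{n,k}^{(\mu)}\sqrt{\kappa_k}\Big)=o(1).$$

By (A4)(iii), the contribution of each component to $\sum_k\mathbb E(\|Z_{n,k}\|^m|\mathcal F_k)$ is

$$O\Big(\sum_{k=1}^n\alpha_k^{m/2}\pi_{n,k}^m\Big)=O\Big(\sum_{k=1}^n\alpha_k\pi_{n,k}\,\alpha_k^{m/2-1}\Big)=o(1).$$

Hence $(\beta_n^{-1/2}L_{n+1}^{(\theta)},\gamma_n^{-1/2}L_{n+1}^{(\mu)})$ has the required limit. Since $\alpha_{n+1}/\alpha_n\to1$, the lemma follows. $\square$

**A.3. Proof of Lemma 2.** After adding $\alpha_1^{-1}e^{\alpha_1A}\Delta_1$ to $h_1$, we have $\Delta_{n+1}=\sum_{k=1}^n\alpha_k\Phi_{n,k}h_k$. For $k\le n$, the assumption on $(w_n)$ gives $w_k/w_{n+1}\le\sqrt{2n/k}$. By the triangle inequality,

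$$\frac{|\Delta_{n+1}|_p}{w_{n+1}}\le\sqrt2\sum_{k=1}^n\alpha_k\pi_{n,k}\frac{|h_k|_p}{w_k},$$

and the right-hand side tends to zero by Lemma 3(1). $\square$
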